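\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\jsdy}{join-sem\-i\-dis\-trib\-u\-tiv\-i\-ty}
\newcommand{\SDI}{\ensuremath{(\mathrm{SD}_{\vee}^{\omega})}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid #2}}
\newcommand{\upw}{{\uparrow}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Fil}{Fil}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Closed filters and lower continuous completions]
{Closed filters and lower continuous\\ completions of lattices}
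\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Wehrung proved that a lattice $L$ embeds into a complete, lower continuous,
\jsd\ lattice exactly when it satisfies a system \SDI\ of infinitary
identities, and that the embedding can then be chosen join-complete and within
the variety of~$L$. We give a short proof of this theorem. Call a filter
\emph{closed} if it is an intersection of preimages of principal filters under
translations. For every lattice $L$, the closed filters form a complete, lower
continuous homomorphic image of the filter lattice of $L$. This image is \jsd\
if and only if $L$ satisfies \SDI.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Every lattice $L$ has a complete, lower continuous extension in its own
variety, namely its filter lattice $\Fil L$. This extension need not inherit
\jsdy, even when $L$ is free on three generators, see
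\cite[Example~11.10]{Wehr}. One is thus led to the following question.

\begin{quote}\em
Which lattices are sublattices of complete, lower continuous, \jsd\ lattices?
\end{quote}

The answer is the main theorem of F. Wehrung's paper
\cite[Theorem~11.2]{Wehr}: they are the lattices that satisfy the axiom \SDI.
Moreover, the extension can be chosen so that it keeps all the identities and
all the existing joins of $L$. We prove this result in full, see
Theorem~\ref{T:Main}.

The proof in \cite[Sections~8--11]{Wehr}, which is the only earlier one known to
us, has four stages. It develops a theory of \emph{notions of convergence} and
of the filters closed under them. It shows, by separate closure arguments, that
these filters form a lower continuous and \jsd\ lattice. It extracts a suitable
notion of convergence from \SDI, by a calculus of alternating words. Finally, in
order to stay within the variety of $L$, it builds a sublattice by a transfinite
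iteration of directed meets.

Our proof differs in two respects.

\begin{itemize}
\item[---] Closed sets are given by an explicit formula, which makes sense in
every lattice (Definition~\ref{D:Closed}). No notion of convergence has to be
axiomatized or constructed, and \SDI\ is applied just once, at the end.

\item[---] Closure is a \emph{lattice homomorphism} from $\Fil L$ onto the
lattice $\hL$ of closed filters (Proposition~\ref{P:Hat}). Hence $\hL$ is
already in the variety of $L$, and the transfinite iteration disappears. The
same computation gives lower continuity and reduces \jsdy\ to a statement about
three elements of $L$.
\end{itemize}

Several ingredients have precedents. The use of closed filters and the induction
in Proposition~\ref{P:SD} come from \cite{Wehr}, and the method of
Lemma~\ref{L:Closure}, closing in one variable at a time, appears in
\cite[Lemma~9.4]{Wehr}. The necessity of \SDI\ is proved here as it is by
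M.~Ern\'e \cite{Erne} and Wehrung. The closest precedent for
Proposition~\ref{P:Hat} is W.\,H. Cornish's theorem \cite{Corn} that Crawley's
completion \cite{Craw} of an upper continuous lattice is a homomorphic image of
the ideal lattice, see Remark~\ref{R:Cornish}. Defining closed sets by
inequalities between polynomials and constants is a familiar device in the
theory of residuated structures \cite{Gira,GaJi}, and a related completion of
semilattices is due to G.~Bruns and H.~Lakser \cite{BrLa}. None of these results
is assumed below. The only result that we quote is the classical fact that
$\Fil L$ satisfies the identities of $L$.

In Section~\ref{S:NonEmb}, which is independent of the main proof, translations
also give a quick derivation of Wehrung's two examples of lattices with no
bi-algebraic extension.

\section{Basic notions}\label{S:Basic}

Lattices and directed sets are nonempty. A lattice is \emph{\jsd} if
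$x\vee y=x\vee z$ always implies $x\vee y=x\vee(y\wedge z)$. It is \emph{lower
continuous} if each map $x\mapsto u\vee x$ preserves the existing meets of
downward directed subsets; \emph{upper continuity} is the dual property. The
prefix ``$\aleph_0$-'' restricts a continuity or completeness condition to
countable subsets. A map is \emph{join-complete} if it preserves all existing
joins, and \emph{complete} if it also preserves all existing meets.

A \emph{translation} of a lattice $L$ is a finite, possibly empty, composite of
maps of the form $x\mapsto u\vee x$ or $x\mapsto u\wedge x$, with $u\in L$.
Translations are isotone. By induction on the number of steps, the translations
of a lower continuous lattice preserve existing directed meets, and those of an
$\aleph_0$-lower continuous lattice preserve the countable ones.

A \emph{filter} of $L$ is an upper subset closed under binary meets. We count
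the empty set as a filter exactly when $L$ has no largest element. The filters,
ordered by \emph{reverse} inclusion, form a complete lattice $\Fil L$. The join
of a family of filters is its intersection, and the meet is the filter generated
by its union. The map $x\mapsto\upw x=\setm{y\in L}{x\leq y}$ is a join-complete
lattice embedding of $L$ into $\Fil L$.

Every identity of $L$ holds in the lattice of nonempty filters of $L$, by the
dual of \cite[Lemma~I.4.8]{Grat}. It then holds in $\Fil L$. Indeed, if $L$ has
no largest element, then any finitely many nonempty filters lie strictly below
some $\upw y$, which can replace the empty filter when an identity is evaluated.

\section{The axiom \SDI}\label{S:Axiom}

For elements $a$, $b$, $c$ of a lattice $L$, denote by $Z(a,b,c)$ the least
subset of $L$ that contains $a\vee b$ and $a\vee c$ and is mapped into itself by
the two translations
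\begin{equation}\label{Eq:fg}
 f(x)=a\vee(b\wedge x),\qquad g(x)=a\vee(c\wedge x).
\end{equation}

\begin{defn}\label{D:SDI}
The lattice $L$ satisfies \SDI\ if
\begin{equation}\label{Eq:SDI}
 p\bigl(a\vee(b\wedge c)\bigr)=\bigwedge\setm{p(z)}{z\in Z(a,b,c)}
\end{equation}
for all $a$, $b$, $c\in L$ and every translation $p$ of $L$.
\end{defn}

This is the axiom of \cite[Definition~8.2]{Wehr}. There, the elements of
$Z(a,b,c)$ are written $a*\boldsymbol{t}$, for nonempty words $\boldsymbol{t}$ in
$b$ and $c$; the empty word contributes a term above all the others, which does
not affect the meet. Also, $p$ is required there to alternate joins and meets,
starting with a join. This is no restriction, because \eqref{Eq:SDI} only
involves values of $p$ on $\upw a$: we may precede $p$ by $x\mapsto a\vee x$ and
then merge consecutive steps of the same kind.

\begin{lem}\label{L:Z}
The set $Z(a,b,c)$ is countable, downward directed, and bounded below by
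$a\vee(b\wedge c)$.
\end{lem}

\begin{proof}
Put $e=a\vee b\vee c$. The set consists of the elements $v(e)$, where $v$ is a
nonempty composite of copies of $f$ and $g$. Such a composite is isotone, fixes
$a\vee(b\wedge c)$, and satisfies $a\leq v(x)\leq x$ for $x\geq a$. Hence
$a\vee(b\wedge c)\leq v(e)$, and $v(w(e))\leq v(e)\wedge w(e)$ for any two
composites $v$ and $w$.
\end{proof}

\begin{prop}\label{P:Nec}
Let $M$ be an $\aleph_0$-meet-complete, $\aleph_0$-lower continuous, \jsd\
lattice. Then every sublattice $L$ of $M$ satisfies \SDI.
\end{prop}

\begin{proof}
Let $a$, $b$, $c\in L$, put $Z=Z(a,b,c)$, and let $z$ be the meet of $Z$ in $M$.
By Lemma~\ref{L:Z}, this meet exists, lies above $a\vee(b\wedge c)$, and is
preserved by all translations of $M$. Since $f[Z]\subseteq Z$, we have
$z\leq\bigwedge f[Z]=f(z)\leq z$. The same holds for $g$, so
\[
 z=a\vee(b\wedge z)=a\vee(c\wedge z).
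\]
Join-semidistributivity gives $z=a\vee(b\wedge c\wedge z)$, whence
$z=a\vee(b\wedge c)$. Therefore \eqref{Eq:SDI} holds in $M$ for every translation
with parameters in $L$. As its left hand side belongs to $L$, it holds in $L$ as
well.
\end{proof}

\section{The lattice of closed filters}\label{S:Closed}

\emph{In this section, $L$ is an arbitrary lattice.}

\begin{defn}\label{D:Closed}
A subset of $L$ is \emph{closed} if it is an intersection of sets of the form
\[
 \setm{x\in L}{u\leq p(x)},\qquad\text{where }u\in L\text{ and }p
 \text{ is a translation of }L.
\]
We write $\ol{X}$ for the least closed set containing $X$, and $\hL$ for the set
of all closed filters, ordered by reverse inclusion.
\end{defn}

Closed sets are upper sets, and principal filters are closed. Since translations
compose, \emph{the preimage of a closed set under a translation is closed}.

\begin{lem}\label{L:Closure}
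If $F$ and $G$ are filters of $L$, then $\ol{F}$ is a filter and
$\ol{F}\cap\ol{G}=\ol{F\cap G}$.
\end{lem}

\begin{proof}
Let $\circ$ be either $\wedge$ or $\vee$. We claim that, for $X$, $Y\subseteq L$
and a closed set $C$,
\[
 X\circ Y\subseteq C\quad\text{implies}\quad\ol{X}\circ\ol{Y}\subseteq C,
\]
where $X\circ Y=\setm{x\circ y}{x\in X,\ y\in Y}$. Indeed, for $y\in Y$, the set
$\setm{x}{x\circ y\in C}$ is closed and contains $X$, so it contains $\ol{X}$.
Thus $\ol{X}\circ Y\subseteq C$, and we repeat the argument in the second
variable.

From $F\wedge F\subseteq\ol{F}$ we get $\ol{F}\wedge\ol{F}\subseteq\ol{F}$, so
$\ol{F}$ is a filter. From $F\vee G\subseteq\ol{F\cap G}$ we get
$x=x\vee x\in\ol{F\cap G}$ for every $x\in\ol{F}\cap\ol{G}$. The reverse
containment is trivial.
\end{proof}

\begin{prop}\label{P:Hat}
The poset $\hL$ is a complete, lower continuous lattice, and $F\mapsto\ol{F}$ is
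a lattice homomorphism from $\Fil L$ onto $\hL$. In particular, $\hL$ belongs to
the variety generated by $L$. The map $x\mapsto\upw x$ is a join-complete lattice
embedding of $L$ into $\hL$.
\end{prop}

\begin{proof}
Intersections of closed filters are closed filters, so $\hL$ is a complete
lattice whose joins are intersections. By Lemma~\ref{L:Closure}, the map
$F\mapsto\ol{F}$ sends $\Fil L$ onto~$\hL$ and preserves binary joins. It
preserves all meets: a closed filter contains each of the filters $\ol{F_i}$ if
and only if it contains the closure of the filter generated by $\bigcup_iF_i$.
Hence it is a homomorphism.

Let $A\in\hL$ and let $\XX\subseteq\hL$ be downward directed. Then
$U=\bigcup\XX$ is a filter, and Lemma~\ref{L:Closure} gives
\[
 A\vee\bigwedge\XX=A\cap\ol{U}=\ol{A\cap U}
 =\ol{\bigcup_{X\in\XX}(A\cap X)}=\bigwedge_{X\in\XX}(A\vee X).
\]
So $\hL$ is lower continuous. Finally, principal filters are closed, so composing
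the embedding $L\to\Fil L$ with closure gives the lattice embedding
$x\mapsto\upw x$ of $L$ into~$\hL$. It is join-complete, because
$x=\bigvee_ix_i$ means that $\upw x=\bigcap_i\upw x_i$.
\end{proof}

\section{Join-semidistributive completions}\label{S:Main}

\begin{prop}\label{P:SD}
If $L$ satisfies \SDI, then $\hL$ is \jsd.
\end{prop}

\begin{proof}
Let $A$, $B$, $C$, $D\in\hL$ with $A\cap B=A\cap C=D$, and let $F$ be the filter
generated by $B\cup C$. By Lemma~\ref{L:Closure}, the element $A\vee(B\wedge C)$
of $\hL$ is $A\cap\ol{F}=\ol{A\cap F}$. It contains the closed set $D$, so it
suffices to prove that $A\cap F\subseteq D$. This is clear if $B$ or $C$ is
empty, and we assume that neither is.

Let $a\in A\cap F$, and choose $b\in B$ and $c\in C$ with $b\wedge c\leq a$. Both
$a\vee b$ and $a\vee c$ belong to $D$. If $x\in D$, then $x\in B\cap C$, so
\[
 a\vee(b\wedge x)\in A\cap B=D\quad\text{and}\quad
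 a\vee(c\wedge x)\in A\cap C=D.
\]
Hence $Z(a,b,c)\subseteq D$. Now let $\setm{x}{u\leq p(x)}$ be one of the sets
whose intersection is~$D$. Then $u\leq p(z)$ for all $z\in Z(a,b,c)$, and \SDI\
yields $u\leq p(a\vee(b\wedge c))=p(a)$. Therefore $a\in D$.
\end{proof}

\begin{thm}[Wehrung {\cite[Theorem~11.2]{Wehr}}]\label{T:Main}
The following conditions on a lattice $L$ are equivalent:
\begin{enumerate}
\item There is a join-complete lattice embedding of $L$ into a complete, lower
continuous, \jsd\ member of the variety generated by $L$.

\item $L$ is isomorphic to a sublattice of a complete, lower continuous, \jsd\
lattice.

\item $L$ is isomorphic to a sublattice of an $\aleph_0$-meet-complete,
$\aleph_0$-lower continuous, \jsd\ lattice.

\item \SDI\ holds in $L$.
\end{enumerate}
When they hold, $x\mapsto\upw x$ is an embedding of $L$ into $\hL$ as in
\textup{(i)}.
\end{thm}

\begin{proof}
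Clearly (i) implies (ii) and (ii) implies (iii). Proposition~\ref{P:Nec} shows
that (iii) implies (iv). Propositions~\ref{P:Hat} and~\ref{P:SD} show that (iv)
implies (i), with the stated embedding.
\end{proof}

The same lattice $\hL$ serves for complete embeddings, so we also recover the
main implication of \cite[Theorem~11.11]{Wehr}. A lattice is \emph{dually zipper
distributive} if \eqref{Eq:SDI} holds whenever $p$ is the identity map.

\begin{cor}\label{C:Complete}
If $L$ is lower continuous, then the embedding $L\to\hL$ is complete. If $L$ is
also dually zipper distributive, then $\hL$ is \jsd.
\end{cor}

\begin{proof}
The translations of $L$ preserve existing directed meets, so closed sets are
stable under such meets. A closed filter is thus stable under all existing
meets. Hence, if $x=\bigwedge X$, then $\upw x$ is the least closed filter
containing $X$, which proves the first assertion. Under the additional
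assumption, applying translations to the directed meet
$\bigwedge Z(a,b,c)=a\vee(b\wedge c)$ gives \SDI, and Proposition~\ref{P:SD}
applies.
\end{proof}

\begin{rem}\label{R:Cornish}
In any lattice, a filter $F$ that is stable under existing meets is closed.
Indeed, for $x\in\ol{F}$, the translation $y\mapsto x\vee y$ shows that
$x=\bigwedge\setm{x\vee y}{y\in F}$, so $x\in F$. For lower continuous $L$, it
follows that $\hL$ is the dual of Crawley's completion, and the homomorphism in
Proposition~\ref{P:Hat} is the dual of Cornish's \cite{Corn}.
Definition~\ref{D:Closed} makes that homomorphism available without any
continuity assumption.
\end{rem}

\section{Lattices with no bi-algebraic extension}\label{S:NonEmb}

The next result is \cite[Corollaries~12.4 and~12.5]{Wehr}. The configurations
used to prove it are essentially Wehrung's, and he traces the idea to J.~von
Neumann \cite{Neum}. We only recast the argument as an exchange of two limits,
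which avoids the transfinite closure in the proof of
\cite[Corollary~12.3]{Wehr}.

\begin{prop}\label{P:NonEmb}
Let $L$ be the subspace lattice of an infinite-dimensional vector space over a
division ring, or the lattice of order-convex subsets of an infinite chain. Then
no lattice $M$ containing $L$ as a sublattice is $\aleph_0$-complete,
$\aleph_0$-upper continuous, and $\aleph_0$-lower continuous.
\end{prop}

\begin{proof}
In the first case, choose independent vectors $e_0$, $e_1$, \dots, and put
\[
 u_m=\langle e_k\mid k\leq m\rangle,\quad v_n=\langle e_k\mid k\geq n\rangle,
 \quad a=\langle e_0\rangle,\quad c=\langle e_0-e_k\mid k>0\rangle.
\]
In the second case, reverse the chain if necessary, choose $z<e_0<e_1<\cdots$,
and put
\[
 u_m=[e_0,e_m],\quad v_n=\upw e_n,\quad a=\set{e_0},\quad c=\set{z}.
\]
In both cases $(u_m)$ increases and $(v_n)$ decreases. Let
$p(x)=a\wedge(c\vee x)$. If $m<n$, then $u_m\wedge v_n$ is the zero of $L$, and
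$p(u_m\wedge v_n)=a\wedge c=0$. If $m\geq n$, then $u_m\wedge v_n$ contains
$e_n$, and $p(u_m\wedge v_n)=a$. In a lattice $M$ as in the statement,
translations preserve joins of increasing sequences and meets of decreasing
sequences. Hence
\[
 0=\bigvee_m\bigwedge_np(u_m\wedge v_n)
 =p\Bigl(\bigvee_mu_m\wedge\bigwedge_nv_n\Bigr)
 =\bigwedge_n\bigvee_mp(u_m\wedge v_n)=a,
\]
a contradiction.
\end{proof}

\section{An open problem}\label{S:Pb}

Being a homomorphic image of $\Fil L$ accounts for the identities of $\hL$, but
not for its quasi-identities. We do not know the answer to the following variant
of a question raised in \cite[Section~13]{Wehr}. A positive answer would solve
\cite[Problem~4]{Wehr}.

\begin{pb}
If $L$ is lower bounded, does $\hL$ satisfy every quasi-identity that holds in
all finite lower bounded lattices?
\end{pb}

\end{document}
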